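\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{A short proof of convergence of the Rothe scheme for parabolic
hemivariational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kalita's theorem that the Rothe approximations of the inclusion
$u'(t)+Au(t)+\iota^*\partial J(\iota u(t))\ni f(t)$ have a subsequence which converges to a
solution. Here $A$ is pseudomonotone and $\partial J$ is a Clarke subdifferential. We express
pseudomonotonicity by one stationary inequality of Minty type and integrate this inequality over a
short time interval. Both nonlinear terms are then identified at once. The proof needs no
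pseudomonotonicity of the Nemytskii operator, no compactness lemma of Lions--Aubin type, no
convergence theorem for multifunctions and no integration by parts formula for the limit function.
Two of the original hypotheses are not used.
\end{abstract}

\section{Introduction}

Hemivariational inequalities (HVIs), introduced by Panagiotopoulos, describe nonmonotone
multivalued laws by means of the Clarke subdifferential, see \cite{NP}. We consider the parabolic
HVI
\[
u'(t)+Au(t)+\iota^*\partial J(\iota u(t))\ni f(t),\qquad u(0)=u_0,
\]
in an evolution triple $V\subset H\subset V^*$. The operator $A$ is pseudomonotone, $J$ is locally
Lipschitz, and $\iota$ is a compact linear map, typically an embedding or a trace. Kalita
\cite[Theorem 2]{Ka} proved that this problem is solvable and that the Rothe (backward Euler)
approximations converge to a solution along a subsequence. Our purpose is to simplify the proof of
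this theorem.

The a priori estimates give only weak convergence, so the difficulty lies in identifying the limits
of the nonlinear terms. The closest earlier arguments are the following.
\begin{itemize}
\item The proof in \cite{Ka} extends the Lions--Aubin lemma to functions of bounded $q$-variation
and identifies the multivalued term by the convergence theorem of Aubin and Cellina \cite{AC}. For
the term $Au$ it combines integration by parts in time with a lemma that lifts pseudomonotonicity
from $A$ to its Nemytskii operator. Variable steps are treated in the same way in \cite{Ka2}. The
first two tools remain in use in recent work \cite{BSZ,HZ}.
\item The lifting argument goes back to Landes and Mustonen \cite{LM} and Hirano \cite{Hi}, see
also \cite{BM} and \cite[Lemma 8.8]{Ro}. It passes from an integrated $\limsup$ inequality to
convergence at almost every time, and then back to integrals. For evolution inclusions with
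multivalued pseudomonotone operators we refer to Kuttler \cite{Ku}.
\item For single-valued operators, Kaltenbach and R\r{u}\v{z}i\v{c}ka \cite{KR} avoid the
Lions--Aubin lemma by working with weak convergence in $H$ at almost every time. Their method is
applied to fully discrete schemes in \cite{BKR}. It is the most economical approach known to us. It
retains the lifting argument and the integration by parts formula.
\end{itemize}

Our argument does not lift pseudomonotonicity to a space of functions of time. Put
$F(z)=Az+\iota^*\partial J(\iota z)$. We show that whenever
$\lambda>\sup_{y\in F(x)}\langle y,v\rangle$, there is a constant $K$ such that
\[
\langle y,v\rangle\le\lambda+K\langle y,z-x\rangle
\quad\mbox{for all }y\in F(z)\mbox{ with }z\mbox{ near }x.
\]
Nearness is measured in $V^*$, within a fixed ball of $H$, so the a priori estimates guarantee it
for the Rothe solutions on a short interval $(t,t+h)$ if $x=u(t)$. We integrate the inequality over
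this interval, let the time step tend to zero, and then let $h\to0$. This gives
$f(t)-u'(t)\in F(u(t))$. The four tools of \cite{Ka} listed above are thus replaced by one
stationary inequality and the Lebesgue differentiation theorem. As in \cite{Ka}, each time step is
solved by the classical surjectivity theorem for stationary problems.

Several ideas are borrowed. The inequality imitates Minty's argument for monotone operators
\cite{Mi}. Testing with a constant element and then differentiating in time is familiar from the
theory of accretive operators of Crandall and Liggett \cite{CL} and B\'enilan \cite{Be}. Bartosz,
Szafraniec and Zhao \cite{BSZ} used Ehrling's inequality to avoid the three alternative coercivity
conditions of \cite{Ka}, for maps $\iota$ that factor through an intermediate space, and we follow
them in this. Our contribution is the inequality for pseudomonotone multifunctions and its use in
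the passage to the limit. We are not aware of an earlier occurrence of either.

Section \ref{sec:prel} lists the standard facts that we use, and Section \ref{sec:minty} proves the
inequality. The problem is stated in Section \ref{sec:problem}. The discrete solutions are
constructed and estimated in Section \ref{sec:rothe}, and the main theorem is proved in Section
\ref{sec:limit}. Section \ref{sec:examples} records the two usual applications.

\section{Preliminaries}\label{sec:prel}

All spaces are real. Throughout, $V$ is a separable reflexive Banach space, densely and compactly
embedded in a Hilbert space $H$, so that $V\subset H\subset V^*$. We write $\|\cdot\|$ for the norm
of $V$, $\langle\cdot,\cdot\rangle$ for the duality between $V^*$ and $V$, and $(\cdot,\cdot)$ for
the scalar product of $H$. For $T>0$ we put
\[
\cV=L^2(0,T;V),\qquad \cV^*=L^2(0,T;V^*),\qquad \cW=\{u\in\cV:\ u'\in\cV^*\}.
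\]
The space $\cW$ is reflexive. Its elements are identified with their absolutely continuous
$V^*$-valued representatives, and the embedding $\cW\subset C([0,T];V^*)$ is continuous. We use
three textbook facts.
\begin{itemize}
\item[(P1)] If a sequence is bounded in $V$ and converges to $x$ weakly in $V^*$, then $x\in V$,
and the sequence converges to $x$ weakly in $V$ and strongly in $H$.
\item[(P2)] (Separation.) If $D\subset V^*$ is nonempty, closed and convex, and $w\in V^*$
satisfies $\langle w,v\rangle\le\sup_{y\in D}\langle y,v\rangle$ for all $v\in V$, then $w\in D$.
\item[(P3)] (Lebesgue differentiation, \cite[Chapter II]{DU}.) If $X$ is a Banach space and
$g\in L^1(0,T;X)$, then $\frac1h\int_t^{t+h}g(s)\,ds\to g(t)$ as $h\to0^+$ for a.e.\ $t$. We call
such $t$ a Lebesgue point of $g$.
\end{itemize}

Let $J$ be a locally Lipschitz functional on a reflexive Banach space $U$. Its Clarke
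subdifferential $\partial J(p)$ consists of all $\xi\in U^*$ such that
\[
\langle\xi,q\rangle_{U^*\times U}\le
\limsup_{\tilde p\to p,\ \theta\to0^+}\frac{J(\tilde p+\theta q)-J(\tilde p)}{\theta}
\quad\mbox{for all }q\in U.
\]
This set is nonempty and convex. If $p_j\to p$ strongly, $\xi_j\to\xi$ weakly and
$\xi_j\in\partial J(p_j)$, then $\xi\in\partial J(p)$, see
\cite[Propositions 2.1.2 and 2.1.5]{Cl}.

An operator $A:V\to V^*$ is \emph{pseudomonotone} if the conditions $z_j\to x$ weakly in $V$ and
$\limsup\langle Az_j,z_j-x\rangle\le0$ imply
$\langle Ax,x-p\rangle\le\liminf\langle Az_j,z_j-p\rangle$ for all $p\in V$. Taking first $p=x$ and
then $p=x\pm v$, we see that for such a sequence
\begin{equation}\label{eq:pm}
\langle Az_j,z_j-x\rangle\to0\qquad\mbox{and}\qquad Az_j\to Ax\ \mbox{ weakly in }V^*.
\end{equation}
A multifunction $F:V\to2^{V^*}$ is \emph{generalized pseudomonotone} if the conditions
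\[
z_j\to x\mbox{ weakly in }V,\quad F(z_j)\ni y_j\to y\mbox{ weakly in }V^*,\quad
\limsup\langle y_j,z_j-x\rangle\le0
\]
imply $y\in F(x)$ and $\langle y_j,z_j-x\rangle\to0$. The choice $z_j=x$ shows that such a
multifunction has closed values. The following theorem is due to Browder and Hess \cite{BH}, see
also \cite[Proposition 1.3.66 and Theorem 1.3.70]{DMP}.

\begin{thm}\label{thm:surj}
Let $L:V\to2^{V^*}$ be generalized pseudomonotone and bounded on bounded sets, with nonempty,
closed and convex values. If $\inf_{y\in L(z)}\langle y,z\rangle/\|z\|\to\infty$ as
$\|z\|\to\infty$, then every element of $V^*$ belongs to $L(z)$ for some $z\in V$.
\end{thm}

\section{Generalization of Minty's inequality}\label{sec:minty}

In this section $F:V\to2^{V^*}$ is any multifunction with the following properties.
\begin{itemize}
\item[$H(F)$:]
\begin{itemize}
\item[$(i)$] $F$ is generalized pseudomonotone and has nonempty convex values,
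\item[$(ii)$] there are $\mu,\kappa>0$ such that for all $z\in V$ and $y\in F(z)$
\[
\|y\|_{V^*}\le\kappa(1+\|z\|),\qquad
\langle y,z\rangle\ge\mu\|z\|^2-\kappa(1+\|z\|_H^2).
\]
\end{itemize}
\end{itemize}

\begin{prop}\label{prop:minty}
Assume $H(F)$. Let $x,v\in V$, $R>0$ and $\lambda>\sup_{y\in F(x)}\langle y,v\rangle$. Then there
are $K,r>0$ such that
\begin{equation}\label{eq:minty}
\langle y,v\rangle\le\lambda+K\langle y,z-x\rangle
\end{equation}
for all pairs $(z,y)$ in the set
\[
G_r=\{(z,y):\ z\in V,\ y\in F(z),\ \|z\|_H\le R,\ \|z-x\|_{V^*}\le r\}.
\]
\end{prop}

\begin{proof}
We abbreviate $e=\langle y,z-x\rangle$ and $e_j=\langle y_j,z_j-x\rangle$.

\smallskip\noindent\textbf{Claim.} \textit{If $(z_j,y_j)\in G_{1/j}$ and
$e_j\le C(1+\|z_j\|)/j$ for a constant $C\ge0$, then along a subsequence $e_j\to0$ and $y_j$
converges weakly to an element of $F(x)$.}

Indeed, $H(F)(ii)$ gives
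\[
e_j\ge\mu\|z_j\|^2-\kappa(1+R^2)-\kappa\|x\|(1+\|z_j\|).
\]
Hence $z_j$ is bounded in $V$, $y_j$ is bounded in $V^*$, and $\limsup e_j\le0$. By (P1),
$z_j\to x$ weakly in $V$. The claim follows by applying $H(F)(i)$ to a subsequence along which
$y_j$ converges weakly.

\smallskip
Choose $\delta>0$ with $\lambda-\delta>\sup_{y\in F(x)}\langle y,v\rangle$. There is an integer
$K\ge1$ such that
\begin{equation}\label{eq:plus}
\langle y,v\rangle\le\lambda-\delta+K\max\{e,0\}\quad\mbox{on }G_{1/K}.
\end{equation}
Otherwise, for every $j$ we find $(z_j,y_j)\in G_{1/j}$ with
\[
0\le j\max\{e_j,0\}<\langle y_j,v\rangle-(\lambda-\delta)\le C(1+\|z_j\|),
\]
where $C=\kappa\|v\|+|\lambda-\delta|$. The claim then yields $y\in F(x)$ with
$\langle y,v\rangle\ge\lambda-\delta$, contrary to the choice of $\delta$.

With this $K$ fixed, there is $r\in(0,1/K]$ such that $e\ge-\delta/K$ on $G_r$. Otherwise we find
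$(z_j,y_j)\in G_{1/j}$ with $e_j<-\delta/K$ for all $j\ge K$, contrary to the claim. Thus
$K\max\{e,0\}\le Ke+\delta$ on $G_r$, and (\ref{eq:plus}) gives (\ref{eq:minty}).
\end{proof}

\begin{rem}
For a monotone operator $A$ and $p=x+v/K$, the inequality $\langle Az-Ap,z-p\rangle\ge0$ reads
$\langle Az,v\rangle\le\langle Ap,v\rangle+K\langle Az-Ap,z-x\rangle$. This is the inequality
behind Minty's argument, and (\ref{eq:minty}) is a local substitute for it. We need
(\ref{eq:minty}) rather than (\ref{eq:plus}) because the evolution equation controls the time
integral of $e$, and not directly that of its positive part.
\end{rem}

\section{Problem formulation and assumptions}\label{sec:problem}

Let $U$ be a reflexive Banach space. The data $A:V\to V^*$, $J:U\to\mathbb{R}$, $f$, $u_0$ and
$\iota$ are subject to the following hypotheses.
\begin{itemize}
\item[$H(A)$:]
\begin{itemize}
\item[$(i)$] $A$ is pseudomonotone,
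\item[$(ii)$] $\|Az\|_{V^*}\le a+b\|z\|$ on $V$, where $a\ge0$ and $b>0$,
\item[$(iii)$] $\langle Az,z\rangle\ge\alpha\|z\|^2-\beta\|z\|_H^2$ on $V$, where $\alpha>0$ and
$\beta\ge0$.
\end{itemize}
\item[$H(J)$:]
\begin{itemize}
\item[$(i)$] $J$ is locally Lipschitz,
\item[$(ii)$] $\|\xi\|_{U^*}\le c(1+\|p\|_U)$ whenever $p\in U$ and $\xi\in\partial J(p)$, where
$c>0$.
\end{itemize}
\item[$H_0$:] $f\in\cV^*$ and $u_0\in H$.
\item[$H(\iota)$:] $\iota:V\to U$ is linear and compact.
\end{itemize}
The problem is to find $u\in\cW$ with $u(0)=u_0$ for which there is $\eta\in\cV^*$ such that
\begin{equation}\label{eq:main}
u'(t)+Au(t)+\eta(t)=f(t),\qquad\eta(t)\in\iota^*\partial J(\iota u(t))
\qquad\mbox{for a.e. }t\in(0,T).
\end{equation}

\begin{rem}
Two further assumptions are made in \cite{Ka}. The hypothesis $H(U)$ there requires, besides
$H(\iota)$, that the Nemytskii operator of $\iota$ be compact on a space of functions of bounded
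$2$-variation. The hypothesis $H_{aux}$ requires that $\iota$ extend continuously to $H$, or that
$\alpha>c\|\iota\|^2$, or that $J$ satisfy a sign condition. We need neither. The inclusions in
\cite{Ka} are written after testing with an arbitrary $v\in V$, which by (P2) is equivalent to
writing them in $V^*$.
\end{rem}

From now on
\[
F(z)=Az+\iota^*\partial J(\iota z).
\]

\begin{lemma}\label{lem:F}
If $H(A)$, $H(J)$ and $H(\iota)$ hold, then $F$ satisfies $H(F)$.
\end{lemma}

\begin{proof}
$(i)$ The values of $F$ are nonempty and convex because those of $\partial J$ are. Let $z_j\to x$
and $y_j=Az_j+\iota^*\xi_j\to y$ weakly, with $\xi_j\in\partial J(\iota z_j)$ and
$\limsup\langle y_j,z_j-x\rangle\le0$. Then $\iota z_j\to\iota x$ strongly and $\xi_j$ is bounded,
so $\langle\iota^*\xi_j,z_j-x\rangle\to0$. Therefore (\ref{eq:pm}) applies, and
$\langle y_j,z_j-x\rangle\to0$. A subsequence of $\xi_j$ converges weakly to some
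$\xi\in\partial J(\iota x)$, whence $y=Ax+\iota^*\xi\in F(x)$.

$(ii)$ The growth bound follows from $H(A)(ii)$ and $H(J)(ii)$. For the lower bound we use
Ehrling's inequality: for each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|\iota z\|_U^2\le\varepsilon\|z\|^2+C_\varepsilon\|z\|_H^2\quad\mbox{for all }z\in V.
\]
If it failed, there would be $z_j$ with $\|z_j\|=1$ and
$\|\iota z_j\|_U^2>\varepsilon+j\|z_j\|_H^2$. Then $z_j\to0$ in $H$, hence weakly in $V$, hence
$\iota z_j\to0$ in $U$, a contradiction. For $\xi\in\partial J(\iota z)$ we have
$|\langle\iota^*\xi,z\rangle|\le c+2c\|\iota z\|_U^2$, so the choice $\varepsilon=\alpha/(4c)$
gives
\[
\langle Az+\iota^*\xi,z\rangle\ge\frac\alpha2\|z\|^2-(\beta+2cC_\varepsilon)\|z\|_H^2-c.\qedhere
\]
\end{proof}

\section{The Rothe problem}\label{sec:rothe}

Let $\tau=T/N$ run through a sequence tending to zero, with $N$ an integer. We choose
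$f_\tau^1,\dots,f_\tau^N\in V^*$ and $u_{0\tau}\in V$, put $\bar f_\tau=f_\tau^k$ on
$((k-1)\tau,k\tau]$, and require only that
\begin{equation}\label{eq:data}
\bar f_\tau\to f\mbox{ in }\cV^*,\qquad u_{0\tau}\to u_0\mbox{ in }H,\qquad
\sup_\tau\,\tau\|u_{0\tau}\|^2<\infty.
\end{equation}
This covers the approximations used in \cite{Ka}. Such data always exist. For example, let
$f_\tau^k$ be the mean of $f$ over $((k-1)\tau,k\tau)$, and let $u_{0\tau}$ be the point of the
ball $\{\|z\|\le\tau^{-1/2}\}$ nearest to $u_0$ in $H$.

The Rothe problem is to find $u_\tau^0,\dots,u_\tau^N\in V$ such that
\begin{equation}\label{eq:rothe}
u_\tau^0=u_{0\tau},\qquad\frac{u_\tau^k-u_\tau^{k-1}}{\tau}+F(u_\tau^k)\ni f_\tau^k
\quad\mbox{for }k=1,\dots,N.
\end{equation}
With $\mu,\kappa$ as in $H(F)$, we consider only steps $\tau<\tau_0:=1/(4\kappa)$.

\begin{lemma}\label{lem:exist}
If $H(A)$, $H(J)$, $H_0$ and $H(\iota)$ hold, then problem (\ref{eq:rothe}) is solvable.
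\end{lemma}

\begin{proof}
It suffices to apply Theorem \ref{thm:surj} to $L(z)=z/\tau+F(z)$ in each step. By Lemma
\ref{lem:F}, $L$ is bounded, has nonempty, closed and convex values, and satisfies
$\langle y,z\rangle\ge\mu\|z\|^2-\kappa$ for $y\in L(z)$. It inherits generalized
pseudomonotonicity from $F$, since weak convergence in $V$ implies strong convergence in $H$.
\end{proof}

For any solution of (\ref{eq:rothe}), let $u_\tau$ be the continuous piecewise linear function with
$u_\tau(k\tau)=u_\tau^k$, and let $\bar u_\tau=u_\tau^k$ on $((k-1)\tau,k\tau]$. The scheme then
reads
\begin{equation}\label{eq:scheme}
w_\tau(s):=\bar f_\tau(s)-u_\tau'(s)\in F(\bar u_\tau(s))\quad\mbox{for a.e. }s\in(0,T).
\end{equation}
The next estimate is the usual one.

\begin{lemma}\label{lem:bounds}
If $H(A)$, $H(J)$, $H_0$ and $H(\iota)$ hold, then the quantities
\[
\max_{0\le k\le N}\|u_\tau^k\|_H,\qquad\|\bar u_\tau\|_{\cV},\qquad\|u_\tau\|_{\cV},\qquad
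\|u_\tau'\|_{\cV^*}
\]
are bounded by a constant $R>0$ independent of $\tau$.
\end{lemma}

\begin{proof}
Test (\ref{eq:rothe}) with $2\tau u_\tau^k$. By the inequality
$2(p-q,p)\ge\|p\|_H^2-\|q\|_H^2$, by $H(F)(ii)$ and by Young's inequality,
\begin{equation}\label{eq:step}
(1-2\kappa\tau)\|u_\tau^k\|_H^2+\mu\tau\|u_\tau^k\|^2\le\|u_\tau^{k-1}\|_H^2+g_k,
\end{equation}
where $g_k=\tau(2\kappa+\mu^{-1}\|f_\tau^k\|_{V^*}^2)$. By (\ref{eq:data}) we have
$\|u_{0\tau}\|_H^2+\sum_kg_k\le S$ with $S$ independent of $\tau$. Since $2\kappa\tau<1/2$,
iteration of (\ref{eq:step}) gives
\[
\|u_\tau^k\|_H^2\le(1-2\kappa\tau)^{-N}S\le e^{4\kappa T}S.
\]
Summation of (\ref{eq:step}) now gives
$\mu\|\bar u_\tau\|_{\cV}^2\le S+2\kappa Te^{4\kappa T}S$. By convexity,
$\|u_\tau\|_{\cV}^2\le\tau\|u_{0\tau}\|^2+\|\bar u_\tau\|_{\cV}^2$. Finally, (\ref{eq:scheme})
yields $\|u_\tau'\|_{\cV^*}\le\|\bar f_\tau\|_{\cV^*}+\kappa(\sqrt T+\|\bar u_\tau\|_{\cV})$.
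\end{proof}

\section{Convergence of the Rothe method}\label{sec:limit}

We need two properties of the interpolants. First, $\bar u_\tau(s)$ is the value of $u_\tau$ at a
node within distance $\tau$ of $s$. Since $\|u_\tau'\|_{\cV^*}\le R$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:holder}
\|\bar u_\tau(s)-u_\tau(t)\|_{V^*}\le R\sqrt{|s-t|+\tau}\quad\mbox{for }s,t\in(0,T].
\end{equation}
Second, $\bar u_\tau(s)-u_\tau(s)=(k\tau-s)u_\tau'(s)$ on $((k-1)\tau,k\tau)$. Hence, for every
$x\in V$, we have between the nodes
\begin{equation}\label{eq:energy}
(u_\tau',\bar u_\tau-x)\ge(u_\tau',u_\tau-x)=\frac12\frac{d}{ds}\|u_\tau-x\|_H^2.
\end{equation}

\begin{thm}\label{thm:main}
Assume $H(A)$, $H(J)$, $H_0$ and $H(\iota)$. Then problem (\ref{eq:main}) is solvable. More
precisely, for any choice of solutions of the Rothe problems there are a solution $u$ of
(\ref{eq:main}) and a subsequence along which
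\begin{align*}
u_\tau&\to u\quad\mbox{weakly in }\cW\mbox{ and weakly$*$ in }L^\infty(0,T;H),\\
\bar u_\tau&\to u\quad\mbox{weakly in }\cV\mbox{ and weakly$*$ in }L^\infty(0,T;H).
\end{align*}
\end{thm}

\begin{proof}
\textbf{Step 1.} \textit{The limit.} By Lemma \ref{lem:bounds}, we may pass to a subsequence with
$u_\tau\to u$ weakly in $\cW$. Then $u_\tau(t)\to u(t)$ weakly in $V^*$ for every $t\in[0,T]$, and
in particular $u(0)=u_0$. By (\ref{eq:holder}) with $s=t$, both $u_\tau$ and $\bar u_\tau$ converge
to $u$ weakly in $\cV^*$. Both are bounded in $\cV$ and in $L^\infty(0,T;H)$, so all the stated
convergences follow. Moreover, $w_\tau\to w:=f-u'$ weakly in $\cV^*$.

\smallskip\noindent\textbf{Step 2.} \textit{Choice of a time.} Fatou's lemma gives
$\int_0^T\liminf_{\tau}\|u_\tau(t)\|^2\,dt\le R^2$. Together with (P3), this shows that almost
every $t\in(0,T)$ satisfies $\liminf_\tau\|u_\tau(t)\|<\infty$ and is a Lebesgue point of $w$, $f$
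and $\langle f,u\rangle$. Fix such a $t$ and put $x=u(t)$. By (P1), $x\in V$ and
\begin{equation}\label{eq:start}
\|u_\tau(t)-x\|_H\to0
\end{equation}
along a further subsequence. This subsequence may depend on $t$. We use it only in Step 3, whose
conclusion concerns the fixed functions $u$ and $w$.

\smallskip\noindent\textbf{Step 3.} \textit{Proof that $w(t)\in F(x)$.} Let $v\in V$ and
$\lambda>\sup_{y\in F(x)}\langle y,v\rangle$. Take $K$ and $r$ from Proposition \ref{prop:minty},
with $R$ as in Lemma \ref{lem:bounds}. Let $0<h<T-t$ satisfy $R\sqrt h<r$. By (\ref{eq:scheme}),
(\ref{eq:holder}) and (\ref{eq:start}), for all small $\tau$ we have
$(\bar u_\tau(s),w_\tau(s))\in G_r$ for a.e.\ $s\in(t,t+h)$. On this interval (\ref{eq:minty}) and
(\ref{eq:energy}) therefore give
\[
\langle w_\tau,v\rangle\le\lambda+K\langle\bar f_\tau-u_\tau',\bar u_\tau-x\rangle
\le\lambda+K\langle\bar f_\tau,\bar u_\tau-x\rangle-\frac K2\frac{d}{ds}\|u_\tau-x\|_H^2.
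\]
We integrate and discard the nonpositive term at $t+h$:
\[
\int_t^{t+h}\langle w_\tau,v\rangle\,ds\le\lambda h
+K\int_t^{t+h}\langle\bar f_\tau,\bar u_\tau-x\rangle\,ds+\frac K2\|u_\tau(t)-x\|_H^2.
\]
Let $\tau\to0$. Since $\bar f_\tau$ converges strongly, while $w_\tau$ and $\bar u_\tau$ converge
weakly, (\ref{eq:start}) yields
\[
\frac1h\int_t^{t+h}\langle w(s),v\rangle\,ds\le\lambda
+\frac Kh\int_t^{t+h}\langle f(s),u(s)-x\rangle\,ds.
\]
The constant $K$ does not depend on $h$. Letting $h\to0^+$, we obtain
\[
\langle w(t),v\rangle\le\lambda+K\langle f(t),u(t)-x\rangle=\lambda.
\]
Thus $\langle w(t),v\rangle\le\sup_{y\in F(x)}\langle y,v\rangle$ for every $v\in V$, and
$w(t)\in F(x)$ by (P2).

\smallskip
We have shown that $\eta(t):=w(t)-Au(t)$ lies in $\iota^*\partial J(\iota u(t))$ for a.e.\ $t$. It
remains to note that $\eta\in\cV^*$. By $H(A)(ii)$ and (\ref{eq:pm}), $A$ maps strongly convergent
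sequences to weakly convergent ones, with the corresponding limits. So $Au(\cdot)$ is weakly
measurable, hence measurable because $V^*$ is separable, and it is square integrable by $H(A)(ii)$.
\end{proof}

\begin{rem}
The subsequence in Step 1 was arbitrary, so every weak subsequential limit of $u_\tau$ in $\cW$
solves (\ref{eq:main}). If the solution is unique, the whole sequences converge.
\end{rem}

\begin{rem}
Apart from the last paragraph of the proof, Sections \ref{sec:rothe} and \ref{sec:limit} use $A$,
$J$ and $\iota$ only through $H(F)$. They therefore apply to $u'+F(u)\ni f$ for every $F$ which
satisfies $H(F)$. As in \cite{Ka}, the embedding $V\subset H$ is compact and the operators do not
depend on time. We make no claim about the more general settings of \cite{Ka2,KR}.
\end{rem}

\section{Examples}\label{sec:examples}

Let $\Omega\subset\mathbb{R}^n$ be a bounded Lipschitz domain and $H=L^2(\Omega;\mathbb{R}^m)$. Let
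$V$ be a closed subspace of $H^1(\Omega;\mathbb{R}^m)$ that contains $H^1_0(\Omega;\mathbb{R}^m)$.
In the two settings of \cite{Ka}, the hypothesis $H(\iota)$ is checked as follows.
\begin{itemize}
\item For a multivalued source on an open set $\Lambda\subset\Omega$, take
$U=L^2(\Lambda;\mathbb{R}^d)$ and $\iota z=\mathcal{M}z|_\Lambda$, where $\mathcal{M}$ is a bounded
measurable $d\times m$ matrix function. This map is compact by Rellich's theorem.
\item For a multivalued boundary law on a measurable set $\Gamma_C\subset\partial\Omega$, take
$U=L^2(\Gamma_C;\mathbb{R}^d)$ and $\iota z=\mathcal{M}z|_{\Gamma_C}$, with $\mathcal{M}$ now
defined on $\Gamma_C$. This map is compact because the trace $H^1(\Omega)\to L^2(\partial\Omega)$
is compact.
\end{itemize}
In both cases Theorem \ref{thm:main} holds under $H(A)$, $H(J)$ and $H_0$ alone.

\end{document}
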